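\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DR}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Liouville theorems and nodal bounds for sign-changing solutions of the critical $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
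\maketitle

\begin{abstract}
We study finite energy solutions of $-\Delta_pu=|u|^{p^*-2}u$ in dimension $N\geq3$, without sign or symmetry assumptions. For $2<p<N$, the Liouville theorem in a half-space was known for Morse index at most one. We prove it for index at most $c_N(p-2)^{-1/7}(N-p)^{-N/2}$, a threshold which diverges at both ends of the range of $p$. The proof rests on a bound for the number of nodal domains which is uniform in $p$, a quantitative unique continuation theorem for entire solutions, and a linear bound for the energy in terms of the index.
\tableofcontents
\end{abstract}

\section{Introduction}
The dimension is always $N\geq3$, and for $1<p<N$ we write
$$
\begin{array}{l}
\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u),\qquad p^*=Np/(N-p),\\[2mm]
\DR^{1,p}(\R^N)=\{u\in L^{p^*}(\R^N):|\nabla u|\in L^p(\R^N)\},\\[2mm]
E(u)=\int|u|^{p^*},\qquad \R^N_+=\{x\in\R^N:x_N>0\}.
\end{array}
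$$
The letters $c,C,c_1,C_1,\dots$ stand for positive constants which depend \emph{only on $N$}. Given a smooth domain $\mathcal O\subset\R^N$, let $\DR^{1,p}_0(\mathcal O)$ be the closure of $C_c^\infty(\mathcal O)$ in $\DR^{1,p}(\R^N)$. We are concerned with weak solutions of
\begin{equation}\label{eq}
-\Delta_pu=|u|^{p^*-2}u\quad\text{in }\mathcal O,\qquad u\in\DR_0^{1,p}(\mathcal O).
\end{equation}
They belong to $C^1(\overline{\mathcal O})$ and satisfy $\int|\nabla u|^p=E(u)$. We call $E(u)$ the energy, and we denote by $\mathcal N_u$ the set of nodal domains of $u$. For $p\geq2$, the Morse index $i(u)$ is the supremum of the dimensions of the subspaces of $C^1_c(\mathcal O)$ on which
$$
Q(v)=\int_{\mathcal O}|\nabla u|^{p-2}|\nabla v|^2+(p-2)|\nabla u|^{p-4}(\nabla u\cdot\nabla v)^2-(p^*-1)|u|^{p^*-2}v^2
$$
is negative definite.

By V\'etois \cite{Ve} and Sciunzi \cite{Sc}, the positive solutions on $\R^N$ are the Talenti functions \cite{T}, obtained by translating and rescaling
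$$
U(x)=\Big[N^{\frac1p}\Big(\frac{N-p}{p-1}\Big)^{\frac{p-1}p}\big(1+|x|^{\frac p{p-1}}\big)^{-1}\Big]^{\frac{N-p}p}.
$$
Their energy is $S^{N/p}$, where $S=S(N,p)$ is the Sobolev constant. Integrating $U^{p^*}$ gives
\begin{equation}\label{S}
c(N-p)^{N-1}\leq S^{N/p}\leq C(N-p)^{N-1}.
\end{equation}

Problem \eqref{eq} on $\R^N$ and on $\R^N_+$ governs the loss of compactness of Palais--Smale sequences on bounded domains. To extend Struwe's theorem \cite{St} to the $p$-Laplacian in its original form, one has to exclude the half-space. This led Farina, Mercuri and Willem \cite{FMW} to the following statement.

\begin{conj*}
For $1<p<N$, problem \eqref{eq} on $\R^N_+$ has only the zero solution.
\end{conj*}

The case $p=2$ is due to Esteban and Lions \cite{EL}, and the case $u\geq0$ to Mercuri and Willem \cite{MW}. In \cite{FMW} it is proved that, on any smooth domain,
\begin{equation}\label{old}
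\sharp\mathcal N_u\leq S^{-N/p}E(u),\qquad\text{and}\qquad \sharp\mathcal N_u\leq i(u)\quad\text{if }p>2.
\end{equation}
It is deduced there that, for $p>2$, a solution with $i(u)\leq1$ is zero on $\R^N_+$ and on bounded starshaped domains, and is zero or a Talenti function, up to sign, on $\R^N$. By \eqref{old}, this hypothesis on the index already forbids a change of sign.

The obstacle for sign-changing solutions is the lack of a unique continuation principle. Mercuri has recently established that principle, and the Conjecture, in the plane \cite{M1} and for axially symmetric solutions \cite{M2}. Le \cite{Le} has shown, for $p>2$, that entire $C^1$ solutions of finite index have finite energy and that Talenti functions have index one. For $N\geq3$ and $p\neq2$, we know of no result without symmetry which excludes solutions of index two.

\subsection{Main results}
Our aim is the Liouville theorem stated as Theorem \ref{liouville}. It follows from three estimates. The first replaces the factor $S^{-N/p}$ in \eqref{old}, which is of order $(N-p)^{1-N}$, by a dimensional constant.

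\begin{theorem}\label{nodal}
Let $1<p<N$ and let $u$ be a sign-changing solution of \eqref{eq} on $\R^N$. Then
$$
\sharp\mathcal N_u\leq C\,E(u).
$$
\end{theorem}

Thus an entire solution which changes sign carries the energy of at least $c(N-p)^{1-N}$ Talenti functions, where \eqref{old} gives two. For $p=2$, Weth \cite{We} proved that there is a gap above $2S^{N/2}$.

\begin{remark}
For $N\geq4$, the constant in Theorem \ref{nodal} cannot be replaced by one which tends to zero as $p\to N$. Indeed, the sign-changing solutions of Clapp and Lopez Rios \cite{CL} minimise the Sobolev quotient in a symmetry class which does not depend on $p$. Evaluating the quotient at a fixed test function in that class shows that their energy stays bounded as $p\to N$.
\end{remark}

The second estimate is a unique continuation theorem, with a polynomial bound on the order of vanishing.

\begin{theorem}\label{ucp}
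Let $1<p<N$ and let $u\not\equiv0$ be a solution of \eqref{eq} on $\R^N$ with
$$
|p-2|\,E(u)^7\leq c.
$$
Put $k=CE(u)^{7/2}$. Then there is no point $x_0$ such that $u(x)=O(|x-x_0|^k)$ as $x\to x_0$. In particular, $u$ does not vanish on any nonempty open set.
\end{theorem}

The third shows that the index controls the whole energy, and not only the number of nodal domains.

\begin{theorem}\label{morse}
Let $2\leq p<N$ and let $u$ solve \eqref{eq} on a smooth domain $\mathcal O$. Then
$$
E(u)\leq C(N-p)^{N/2}\,i(u).
$$
\end{theorem}

We can now state the classification results.

\begin{theorem}\label{liouville}
1) Let $u$ solve \eqref{eq} on $\R^N_+$. Then $u\equiv0$ under either of the following conditions:
\begin{itemize}
\item[] $i)$ $1<p<N$ and $|p-2|\,E(u)^7\leq c$;
\item[] $ii)$ $2<p<N$ and $i(u)\leq c\,(p-2)^{-1/7}(N-p)^{-N/2}$.
\end{itemize}
2) Let $2<p<N$ and let $u$ solve \eqref{eq} on $\R^N$, with $i(u)\leq c\,(N-p)^{-N/2}$. Then $u$ is zero or, up to sign, a Talenti function.
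\end{theorem}

\begin{theorem}\label{star}
Part 1) of Theorem \ref{liouville} also holds on every smooth bounded domain whose exterior normal $\nu$ satisfies $x\cdot\nu>0$ on a dense subset of the boundary. The constant does not depend on the domain.
\end{theorem}

Hence, \emph{for every integer $m$ there is $\delta=\delta(N,m)>0$ such that the Conjecture holds for solutions of index at most $m$ whenever $2<p<2+\delta$ or $N-\delta<p<N$}. At $p=2$ condition $i)$ is always satisfied, and one recovers the theorem of Esteban and Lions.

\begin{remark}
We do not prove the full Conjecture. For fixed $p\neq2$ our thresholds are finite. Moreover $c$ is not computed, so for $p$ away from $2$ and $N$ Theorem \ref{liouville} may give nothing beyond \cite{FMW}. We do not claim that the exponents $1/7$ and $N/2$ are optimal.
\end{remark}

\begin{remark}
A Palais--Smale sequence at level $\ell$ for \eqref{eq} on a smooth bounded domain splits, along a subsequence, into its weak limit and finitely many rescaled solutions on $\R^N$ or on half-spaces, whose energies add up to $N\ell$ \cite[Theorem 2.2]{MP}. By Theorem \ref{liouville}, no half-space profile occurs if $|p-2|(N\ell)^7\leq c$. The number of bubbles compatible with this condition tends to infinity as $p\to2$ and as $p\to N$.
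\end{remark}

Several ideas are borrowed. Theorem \ref{nodal} comes from comparing radial and angular energy on spheres, as Sacks and Uhlenbeck \cite{SU} did for harmonic maps; a Pohozaev argument on necks for positive solutions of critical $p$-Laplace equations appears in \cite{QZ}. Theorem \ref{ucp} comes from a Carleman inequality whose weight is a product of powers of distances to many points. In the plane, weights built from such products were used by Donnelly and Fefferman \cite{DF}. Our weight has critical points, which we treat by an inequality for indefinite quadratic weights in the spirit of Tr\`eves \cite{Tr}. Theorem \ref{morse} uses the method of disjoint annuli of Korevaar \cite{Ko} and of Grigor'yan, Netrusov and Yau \cite{GNY}.

\section{Nodal domains of entire solutions and proof of Theorem \ref{nodal}}

For $p\leq N-\frac12$, Theorem \ref{nodal} follows from \eqref{S} and \eqref{old}. In this section we therefore assume
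$$
N-\tfrac12\leq p<N,\qquad\text{and we set}\qquad \beta=\frac{N-p}{p-1}.
$$
Let $u$ be a sign-changing solution on $\R^N$ and let $f=|u|^{p^*-2}u$. By \cite[Theorem 1.1]{Ve}, $u(x)=O(|x|^{-\beta})$ at infinity. Hence $f\in L^1(\R^N)$, and the sets $\{|u|\geq t\}$ are compact for $t>0$. We write $B_s=B(0,s)$ and $\Sigma_s=\partial B_s$. Morrey's inequality on the sphere with exponent $N-\frac12$, followed by H\"older's inequality, gives
\begin{equation}\label{morrey}
\operatorname*{osc}_{\Sigma_s}v\leq Cs\Big(\frac1{|\Sigma_s|}\int_{\Sigma_s}|\nabla v|^p\Big)^{1/p}.
\end{equation}

\subsection{A consequence of Pohozaev's identity}
The next lemma says that $u$ is far from radial on any sphere through which the flux is large.

\begin{lemma}\label{sphere}
Let $q=\int_{B_s}f$. If $q>0$ and $\beta s^\beta\max_{\Sigma_s}|u|\leq c_1q^{1/(p-1)}$, then
$$
\frac q{|\Sigma_s|}\int_{\Sigma_s}|\partial_ru|\leq\frac34\int_{\Sigma_s}|\nabla u|^p.
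$$
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean over $\Sigma_s$, and let $g=\langle|\nabla u|^p\rangle^{1/p}$. By the equation,
$$
q/|\Sigma_s|=-\langle|\nabla u|^{p-2}\partial_ru\rangle\leq g^{p-1}.
$$
Since $(N-1)/(p-1)=1+\beta$, the hypothesis yields $\beta s^{-1}\max_{\Sigma_s}|u|\leq Cc_1g$. Pohozaev's identity on $B_s$, which is valid for $C^1$ solutions \cite{DMS}, reads
$$
\Big\langle|\nabla u|^{p-2}(\partial_ru)^2-\frac{|\nabla u|^p}p+\frac{|u|^{p^*}}{p^*}+\frac{N-p}{ps}\,u\,|\nabla u|^{p-2}\partial_ru\Big\rangle=0.
$$
As $p\geq5/2$, for $c_1$ small we obtain $\langle|\nabla u|^{p-2}(\partial_ru)^2\rangle\leq(\frac25+Cc_1)g^p\leq\frac12g^p$. By the Cauchy--Schwarz inequality,
$$
q/|\Sigma_s|\leq\big(\tfrac12g^p\big)^{1/2}\langle|\nabla u|^{p-2}\rangle^{1/2}\leq\tfrac34g^{p-1}.
$$
It remains to note that $\langle|\partial_ru|\rangle\leq g$.
\end{proof}

\subsection{Nodal domains with few holes}
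Let $\omega\in\mathcal N_u$, $x_0\in\omega$ and $0<t\leq|u(x_0)|$. Let $\Gamma\subset\omega$ be the component of $\{|u|\geq t\}$ containing $x_0$, and let $D=D_t(x_0)$ be the union of $\Gamma$ with the bounded components of $\R^N\setminus\Gamma$. We call $D$ a \emph{filled set of $\omega$}. It is compact and connected, its complement is connected, and
$$
\partial D\subset\Gamma\cap\{|u|=t\}.
$$
A nodal domain other than $\omega$ misses $\partial D$, so it is contained in $D$ or disjoint from $D$. Let $\cF(D)$ be the set of nodal domains contained in $D$. Note that $\omega\notin\cF(D)$, because the open set $\omega$ contains $\partial D$.

We say that $\omega$ is \emph{good} if
\begin{itemize}
\item[] $a)$ its filled sets do not cover $\R^N$, and
\item[] $b)$ $\cF(D)$ takes at most eight values as $D$ ranges over its filled sets.
\end{itemize}

\begin{lemma}\label{count}
At least a quarter of the nodal domains are good.
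\end{lemma}

\begin{proof}
Let $n=\sharp\mathcal N_u$, so that $2\leq n<\infty$ by \eqref{old}. If $a)$ fails for $\omega$, then $\omega$ is unbounded and all other nodal domains are bounded. So $a)$ fails at most once.

We claim that two filled sets $D,D'$ are nested or disjoint. The underlying sets $\Gamma,\Gamma'$ are nested or disjoint, and only the second case needs attention. If $\Gamma'$ meets $D$, then $\Gamma'\subset D$ because $\Gamma'$ misses $\partial D$, and so $D'\subset D$. The case where $\Gamma$ meets $D'$ is symmetric. Otherwise the connected set $D$ misses $\partial D'$ and is not contained in $D'$, so $D\cap D'=\emptyset$.

It follows that the nonempty sets $\cF(D)$ are pairwise nested or disjoint subsets of $\mathcal N_u$, so there are fewer than $2n$ of them. Each arises from only one nodal domain: if $D\subset D'$ are filled sets of $\omega\neq\omega'$, then $\omega\in\cF(D')\setminus\cF(D)$. Hence $b)$ fails for fewer than $n/4$ nodal domains. Finally, $n-1-n/4\geq n/4$.
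\end{proof}

The main point of this section is that the constant in the next estimate stays bounded as $p\to N$. A direct comparison with the capacity of a ball would lose a factor $1/\beta$.

\begin{prop}\label{flux}
Let $\omega$ be good and let $\Lambda=\big(\int_\omega|u|^{p^*-1}\big)^{1/(p-1)}$. For every sphere $\Sigma\subset\omega$ of radius $r$,
$$
r^\beta\min_\Sigma|u|\leq C\Lambda.
$$
\end{prop}

\begin{proof}
We may assume that $u>0$ in $\omega$ and $\Sigma=\Sigma_r$. Let $T=\min_\Sigma u$ and $x_0\in\Sigma$. For $0<t\leq T$ the set $D_t=D_t(x_0)$ contains $\overline{B_r}$. Put
$$
\rho(t)=\dist(0,\R^N\setminus D_t),\qquad\Theta(t)=t\rho(t)^\beta,\qquad\Phi(t)=\int_{D_t}f.
$$
It suffices to show that $\Theta(T)\leq C\Lambda$. The function $\rho$ is nonincreasing, and it is bounded by $a)$. Thus
\begin{equation}\label{theta}
\lim_{t\to0}\Theta(t)=0,\qquad\Theta(t')\leq\frac{t'}t\,\Theta(t)\quad\text{for }t\leq t'.
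\end{equation}
By $b)$, $(0,T]$ splits into at most eight intervals on which $\cF(D_t)$ is constant. Let $I$ be one of them.

\smallskip\noindent\emph{Step 1: a test function.}
Let $t<t'=t+h$ belong to $I$. Then $D_{t'}$ lies in the interior of $D_t$, and $D_t\setminus D_{t'}\subset\omega\cup\{u=0\}$. In particular $f\geq0$ on $D_t\setminus D_{t'}$. Define a Lipschitz function $v$ by
$$
v=0\ \text{ outside }D_t,\qquad v=\min\{(u-t)^+,h\}\ \text{ in }D_t\setminus D_{t'},\qquad v=h\ \text{ in }D_{t'}.
$$
Testing the equation with $v$ gives
\begin{equation}\label{test}
h\Phi(t')\leq\int|\nabla v|^p\leq h\Phi(t).
\end{equation}
Testing it with $\min\{(u-t)^+,h\}\mathbf 1_\omega$ gives
\begin{equation}\label{layer}
\int_{\omega\cap\{t<u<t+h\}}|\nabla u|^p\leq h\Lambda^{p-1},
\end{equation}
an inequality which holds for all $t,h>0$. Consequently $\Phi(t)>0$ and $\Phi(t')\leq\min\{\Phi(t),\Lambda^{p-1}\}$. The $p$-capacity of $B_\rho$ is $|\Sigma_1|\beta^{p-1}\rho^{N-p}$, and $v=h$ on $B_{\rho(t')}$. So \eqref{test} also implies
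\begin{equation}\label{cap}
\beta\,(t'-t)\,\rho(t')^\beta\leq C\,\Phi(t)^{1/(p-1)}.
\end{equation}

\smallskip\noindent\emph{Step 2: there is $C_1$ such that}
\begin{equation}\label{claim}
[t_0,2t_0]\subset I,\quad\Theta(2t_0)\geq C_1\Lambda\quad\Longrightarrow\quad\Phi(2t_0)\leq\big(2\beta\,\Theta(t_0)/c_1\big)^{p-1}.
\end{equation}
Suppose that the last inequality fails, and write $\rho=\rho(2t_0)$. We first show that, for a large constant $L=L(N)$,
\begin{equation}\label{decay}
t_0\leq t<t'=t+h\leq2t_0,\quad h=L\rho^{-\beta}\Phi(t)^{\frac1{p-1}}\quad\Longrightarrow\quad\Phi(t')\leq\tfrac{15}{17}\Phi(t).
\end{equation}
Take $v$ from Step 1, let $\bar v(s)$ be its mean over $\Sigma_s$, and let $e(s)=\int_{\Sigma_s}|\nabla v|^p$. The function $\bar v$ equals $h$ for $s\leq\rho$ and vanishes for large $s$. Hence
$$
J=\{s:\tfrac1{20}h<\bar v(s)<\tfrac{19}{20}h\}\subset(\rho,\infty),\qquad\int_J|\bar v'|\geq\tfrac9{10}h.
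$$
Let $J_1$ be the set of $s\in J$ such that $0<v<h$ everywhere on $\Sigma_s$.

For $s\in J\setminus J_1$, the oscillation of $v$ on $\Sigma_s$ is at least $h/20$. By \eqref{morrey}, for almost every such $s$,
$$
|\bar v'(s)|\leq\Big(\frac{e(s)}{|\Sigma_s|}\Big)^{1/p}\leq C\Big(\frac sh\Big)^{p-1}\frac{e(s)}{|\Sigma_s|}\leq C(h\rho^\beta)^{1-p}e(s)=\frac{C\,e(s)}{L^{p-1}\Phi(t)}.
$$
In view of \eqref{test}, we can fix $L$ so that $\int_{J\setminus J_1}|\bar v'|\leq h/20$.

For $s\in J_1$ we have $\Sigma_s\subset D_t\setminus D_{t'}$. Since $D_{t'}$ and $\R^N\setminus D_t$ are connected, $D_{t'}\subset B_s\subset D_t$. Therefore $s\leq\rho(t_0)$ and $\int_{B_s}f\geq\Phi(t')\geq\Phi(2t_0)$. Near $\Sigma_s$ we have $v=u-t$ and $0<u<2t_0$, so
$$
\beta s^\beta\max_{\Sigma_s}|u|\leq2\beta\,\Theta(t_0)\leq c_1\Phi(2t_0)^{1/(p-1)}.
$$
Lemma \ref{sphere} gives $\Phi(t')|\bar v'(s)|\leq\frac34e(s)$. Integrating over $J_1$ and using \eqref{test}, we find $\frac{17}{20}h\Phi(t')\leq\frac34h\Phi(t)$. This proves \eqref{decay}.

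Now iterate \eqref{decay}, starting at $t=\frac32t_0$, where $\Phi\leq\Lambda^{p-1}$. The increments add up to at most
$$
L\rho^{-\beta}\Lambda\sum_{j\geq0}\big(\tfrac{15}{17}\big)^{j/(N-1)}=C_2\rho^{-\beta}\Lambda.
$$
With $C_1=4C_2$ this is at most $t_0/2$. So the iteration never leaves $[t_0,2t_0]$, and $\Phi(2t_0)\leq0$. This contradiction proves \eqref{claim}.

\smallskip\noindent\emph{Step 3: conclusion.}
We show that
\begin{equation}\label{oneinterval}
\Theta(t)\leq C\big(\Theta(t_0)+\Lambda\big)\qquad\text{for all }t_0\leq t\text{ in }I.
\end{equation}
By \eqref{theta} we may assume $t\geq2t_0$. Let $t_j=2^jt_0$, and let $j\geq1$ be the first index for which $2t_j>t$ or $\Theta(t_j)\geq C_1\Lambda$. Then $t_j\leq t$ and $\Theta(t_{j-1})\leq\Theta(t_0)+C_1\Lambda$. If $2t_j>t$, then $\Theta(t)\leq4\Theta(t_{j-1})$. Otherwise \eqref{cap} and \eqref{claim} give
$$
\tfrac12\beta\,\Theta(t)\leq C\,\Phi(t_j)^{1/(p-1)}\leq C\beta\,\Theta(t_{j-1}).
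$$
In both cases \eqref{oneinterval} follows. On the first interval we let $t_0\to0$, and we pass from each interval to the next by \eqref{theta}. After at most eight steps we reach $\Theta(T)\leq C\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{nodal}}
\begin{proof}[Proof of Theorem \ref{nodal}]
By Lemma \ref{count}, it is enough to prove that $\int w^{p^*}\geq c$, where $w=|u|\mathbf 1_\omega$ and $\omega$ is good. The rescaling $u\mapsto\lambda^{(N-p)/p}u(\lambda\,\cdot)$ preserves this integral, and it allows us to assume that $\int w^{p^*-1}=1$.

Let $t>0$ and $g=\min\{(w-t)^+,t\}$. By Proposition \ref{flux}, $g$ has a zero on every sphere of radius $R=(C/t)^{1/\beta}$. We apply \eqref{morrey} on these spheres and integrate over their centres. Together with \eqref{layer}, this gives
$$
t^p\,|\{w>2t\}|\leq\int g^p\leq CR^p\int|\nabla g|^p\leq CR^p\,t.
$$
Since $p/\beta+p-1=N/\beta$, there is $C_3\geq1$ such that $|\{w>t\}|\leq(C_3/t)^{N/\beta}$ for all $t>0$. As $p^*-1-N/\beta=p/(N-p)\geq1$, we deduce that
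$$
\int_{\{w\leq t\}}w^{p^*-1}\leq(p^*-1)\int_0^ts^{p^*-2}\Big(\frac{C_3}s\Big)^{N/\beta}ds\leq N\big(C_3^Nt\big)^{p/(N-p)}.
$$
For $t_*=(2NC_3^N)^{-1}$ the right-hand side is at most $1/2$. Hence $\int w^{p^*}\geq t_*\int_{\{w>t_*\}}w^{p^*-1}\geq t_*/2$.
\end{proof}

\section{A Carleman inequality with many poles}

This section concerns only the Laplacian, and $\|\cdot\|$ denotes the norm of $L^2(\R^N)$. It is essential that the constants below do not depend on the position of the poles.

\begin{prop}\label{carleman}
There is $m_0=m_0(N)$ with the following property. Let $Z\subset\R^N$ consist of $m\geq m_0$ points and let $d=\dist(\cdot,Z)$. Then there are a number $K\geq m^2$ and pairs $(z_j,\delta_j)\in Z\times[0,\infty)$, $1\leq j\leq M$, including $(z,0)$ for every $z\in Z$, such that $\tau:=KM\leq m^{7/2}$ and the weight
$$
\varphi(x)=\frac K2\sum_{j=1}^M\log\big(\delta_j^2+|x-z_j|^2\big)
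$$
satisfies
\begin{equation}\label{carl}
\|e^\varphi d^{-2}v\|\leq m^{-1/4}\|e^\varphi\Delta v\|
\end{equation}
for every $v\in C^\infty(\R^N\setminus Z)$ for which the left-hand side is finite.
\end{prop}

We obtain \eqref{carl} by gluing two model inequalities.

\subsection{Quadratic and radial weights}

\begin{lemma}\label{quad}
Let $q$ be a real quadratic polynomial. Assume that the two smallest eigenvalues $\lambda_1\leq\lambda_2$ of $D^2q$ satisfy $\lambda_1+\lambda_2\geq\kappa>0$. Then
$$
\kappa\|e^qv\|\leq16\|e^q\Delta v\|\qquad\text{for all }v\in C_c^\infty(\R^N).
$$
\end{lemma}

\begin{proof}
Let $a=\lambda_2-\kappa/4$ and $b=\lambda_2-\kappa/8$, so that $0<a<b$. In suitable orthonormal coordinates the matrix $B=D^2q-\operatorname{diag}(-a,b,\dots,b)$ is positive definite. Put $q_y(x)=q(x)-\frac12B(x-y)\cdot(x-y)$. Then $\int e^{2q_y(x)}dy$ is a constant multiple of $e^{2q(x)}$. Each $q_y$ is, up to an additive constant, a translate of
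$$
\bar q(x)=\tfrac12\big(-ax_1^2+b(x_2^2+\dots+x_N^2)\big).
$$
So it suffices to prove that $\|e^{\bar q}\Delta v\|\geq\frac12(b-a)\|e^{\bar q}v\|$.

We have $\frac12e^{\bar q}\Delta e^{-\bar q}=aX_1+bX_2$, where
$$
X_1=\frac{(\partial_1+ax_1)^2}{2a},\qquad X_2=\sum_{i=2}^N\frac{(bx_i-\partial_i)^2}{2b}.
$$
We expand in Hermite functions. By density in the Schwartz class, finite expansions suffice.

The operator $X_1$ is the square of an annihilation operator: $X_1h_n=\sqrt{n(n-1)}\,h_{n-2}$ in the orthonormal Hermite basis $(h_n)_{n\geq0}$ of $L^2(\R)$. Define $Rh_n=r_nh_n$, where $r_0=r_1=1$ and $r_n=r_{n-2}(n-\frac12)/\sqrt{n(n-1)}$. Then $1\leq r_n\leq2$, and $\tilde X_1=R^{-1}X_1R$ satisfies
$$
\tilde X_1h_0=\tilde X_1h_1=0,\qquad\tilde X_1h_n=(n-\tfrac12)h_{n-2}\quad(n\geq2).
$$
Since $R$ commutes with $X_2$, it is enough to prove
\begin{equation}\label{ladder}
\|(a\tilde X_1+bX_2)w\|\geq\tfrac12(b-a)\|w\|.
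\end{equation}

Identify $L^2(\R^{N-1})$ with the Fock space, in which the monomials $\xi^\alpha/\sqrt{\alpha!}$ are an orthonormal basis. Then $X_2$ is multiplication by $|\xi|^2$, and its adjoint is $\Delta_\xi$. If $P$ is a homogeneous harmonic polynomial of degree $l$, then
$$
\Delta_\xi\big(|\xi|^{2k+2}P\big)=\sigma_k^2|\xi|^{2k}P,\qquad\sigma_k=\sqrt{(2k+2)(2k+2l+N-1)}.
$$
Let $P$ run through an orthonormal basis of homogeneous harmonic polynomials. The normalised multiples $y_k$ of $|\xi|^{2k}P$, $k\geq0$, then form an orthonormal basis of the Fock space, and $X_2y_k=\sigma_ky_{k+1}$. We have $\sigma_{-1}=0$ and $\sigma_k\geq\sigma_{k-1}+2$ for $k\geq0$, because $\sqrt{(s+2)(t+2)}\geq\sqrt{st}+2$ for $s,t\geq0$.

Fix $P$ and $j\in\mathbb Z$, and let $k_0$ be the least $k\geq0$ with $2k+j\geq0$. Consider
$$
w=\sum_{k\geq k_0}w_k\,h_{2k+j}\otimes y_k,\qquad w_{k_0-1}:=0.
$$
Vectors attached to different pairs $(P,j)$ are orthogonal, and so are their images under $a\tilde X_1+bX_2$. Hence we need only prove \eqref{ladder} for such $w$. For $k\geq0$ with $2k+j\geq2$, the coefficient of $h_{2k+j-2}\otimes y_k$ in the image of $w$ is
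$$
g_k=\alpha_kw_k+b\sigma_{k-1}w_{k-1},\qquad\alpha_k=a(2k+j-\tfrac12).
$$
The sequence $\gamma_k=b\sigma_k-\alpha_k-\frac12(a+b)$, $k\geq k_0$, increases to $+\infty$, and $\gamma_k>0$ if $2k+j\leq1$. Let $k_1\geq k_0$ be the first index with $\gamma_{k_1}\geq0$. Then $g_k$ is defined for $k_0\leq k<k_1$ and for $k>k_1$, and
\begin{align*}
\sum_{k_0\leq k<k_1}g_kw_k&\geq\sum_{k_0\leq k<k_1}\Big(\alpha_k-b\,\frac{\sigma_{k-1}+\sigma_k}2\Big)w_k^2,\\
\sum_{k\geq k_1}g_{k+1}w_k&\geq\sum_{k\geq k_1}\Big(b\sigma_k-\frac{\alpha_k^++\alpha_{k+1}}2\Big)w_k^2.
\end{align*}
The first bracket is at least $\frac12(b-a)-\gamma_k$. The second equals $\frac12(b-a)+\gamma_k$ if $2k+j\geq1$, and is at least $2b-a$ if $2k+j=0$. So all the brackets are at least $\frac12(b-a)$. Adding the two lines and applying the Cauchy--Schwarz inequality, we obtain \eqref{ladder}.
\end{proof}

\begin{lemma}\label{radial}
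Let $K-\frac1{4M}$ be a positive integer, and let $\psi(x)=\frac K2\sum_{j=1}^{M'}\log(\delta_j^2+|x|^2)$, where $1\leq M'\leq M$ and $\delta_1=0$. Then
$$
\big\|e^\psi|x|^{-2}v\big\|\leq\frac{16M}K\,\|e^\psi\Delta v\|\qquad\text{for all }v\in C_c^\infty(\R^N\setminus\{0\}).
$$
\end{lemma}

\begin{proof}
Let $t=\log|x|$ and $\Psi(t)=\psi+(\frac N2-2)t$, so that $e^{2\psi}|x|^{-4}dx=e^{2\Psi}dt\,d\sigma$. On spherical harmonics of degree $l$, the operator $|x|^2\Delta$ acts as $(\partial_t-l)(\partial_t+l+N-2)$. For $\mu\in\R$ and $y\in C_c^\infty(\R)$, the substitution $w=e^\Psi y$ and an integration by parts give
\begin{equation}\label{first}
\int e^{2\Psi}|y'-\mu y|^2\geq\int\big((\Psi'+\mu)^2+\Psi''\big)e^{2\Psi}y^2.
\end{equation}
With $\theta_j=e^{2t}/(\delta_j^2+e^{2t})$ we have
$$
\Psi'=K\sum\theta_j+\frac N2-2,\qquad\Psi''=2K\sum\theta_j(1-\theta_j)\geq K\sum\min\{\theta_j,1-\theta_j\}.
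$$
Since $\theta_1=1$, for $\mu=l$ the coefficient in \eqref{first} is at least $K^2/4$. Next, let $n\in[1,M]$ be the number of $j$ with $\theta_j\geq\frac12$. Then $|K\sum\theta_j-Kn|\leq\Psi''$, while $\dist(Kn,\frac12\mathbb Z)=n/(4M)$. Hence $|\Psi'+\mu|+\Psi''\geq1/(4M)$ for every integer $\mu$, and the coefficient in \eqref{first} is at least $1/(64M^2)$. We conclude by applying \eqref{first} to each of the two factors.
\end{proof}

\subsection{Proof of Proposition \ref{carleman}}
\begin{proof}[Proof of Proposition \ref{carleman}]
Throughout the proof $m$ is large in terms of $N$. Fix a spanning tree of $Z$ of least total length. By minimality, whenever $\emptyset\neq Y\subsetneq Z$, the shortest edge joining $Y$ to $Z\setminus Y$ has length $\dist(Y,Z\setminus Y)$. Choose an integer $n$ with $L:=2^n\in[m^5,2m^5)$. As pairs $(z_j,\delta_j)$ we take $(z,0)$ for $z\in Z$, together with
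$$
(z,2^k\ell),\qquad-n\leq k\leq n,
$$
for each edge, of length $\ell$ say, and each of its endpoints $z$. Then $M\leq Cm\log m$. We set $K=\lceil m^{7/3}\rceil+\frac1{4M}$. Thus
\begin{equation}\label{param}
\tau\leq m^{7/2},\qquad m\tau\leq L,\qquad K/M^2\geq m^{3/10},
\end{equation}
and $|D^k\varphi|\leq C\tau d^{-k}$ for $k=1,2,3$. For $A\subset\R^N$ write
$$
\cI(A)=\int_Ae^{2\varphi}d^{-4}v^2,\qquad\cJ(A)=\int_Ae^{2\varphi}|\Delta v|^2,
$$
and omit $A$ when $A=\R^N$. Let $0\leq\zeta\leq1$ be compactly supported in $\R^N\setminus Z$, with $|\nabla\zeta|\leq C/d$. Integrating $e^{2\varphi}\zeta^2d^{-2}v\Delta v$ by parts, we get
\begin{equation}\label{cacc}
\int e^{2\varphi}\zeta^2d^{-2}|\nabla v|^2\leq C\tau^2\cI(\operatorname{supp}\zeta)+C\cJ(\operatorname{supp}\zeta).
\end{equation}
In particular $e^\varphi d^{-1}\nabla v\in L^2$ if $\cI$ and $\cJ$ are finite. Cutting off near $Z$ and near infinity, we may therefore assume that $v\in C_c^\infty(\R^N\setminus Z)$.

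\smallskip\noindent\emph{Step 1: the region where Lemma \ref{quad} applies.}
Let $G$ be the set of $x\notin Z$ such that, for some $j$,
$$
|x-z_j|\leq2d(x)\qquad\text{and}\qquad\delta_j/8\leq d(x)\leq8\delta_j.
$$
Define $G'$ in the same way, with $3$ and $16$ in place of $2$ and $8$. Then $B(x,d(x)/10)\subset G'$ for $x\in G$.

The trace of the Hessian of $\frac12\log(\delta^2+|x|^2)$ on any two-dimensional plane is at least $2\delta^2/(\delta^2+|x|^2)^2$, which is nonnegative. So, at $y\in G'$, the two smallest eigenvalues of $D^2\varphi$ have sum at least $\kappa_y:=c_0K/d(y)^2$. Let $q$ be the second order Taylor polynomial of $\varphi$ at $y$, minus $\frac18\kappa_y|x-y|^2$. Lemma \ref{quad} applies to $q$ with $\kappa=\kappa_y/2$.

Put $r_y=\tau^{-1/3}d(y)$ and $g_y(x)=\exp(-\kappa_y|x-y|^2/4)$. On $B(y,2r_y)$ the function $d$ is comparable to $d(y)$, and $e^{2q}$ is comparable to $g_ye^{2\varphi}$, by the bound on $D^3\varphi$. By \eqref{param},
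$$
\kappa_yr_y^2=c_0(K/M^2)^{1/3}\geq c_0m^{1/10}.
$$
We apply the lemma to $\chi v$, where $\chi$ is a standard cut-off function for $B(y,r_y)\subset B(y,2r_y)$. This gives
\begin{align*}
K^2\int_{B(y,r_y)}g_ye^{2\varphi}d^{-4}v^2&\leq C\int_{B(y,2r_y)}g_ye^{2\varphi}|\Delta v|^2\\
&\quad+C\tau^2e^{-cm^{1/10}}\int_{B(y,2r_y)}e^{2\varphi}\big(d^{-4}v^2+d^{-2}|\nabla v|^2\big).
\end{align*}
Multiply by $\kappa_y^{N/2}$ and integrate over $y\in G'$. If $x\in G$ and $|y-x|\leq K^{-1/2}d(x)$, then $y\in G'$, $x\in B(y,r_y)$ and $g_y(x)\geq c$. So the left-hand side becomes at least $cK^2\cI(G)$. The first term on the right becomes at most $C\cJ$. By \eqref{cacc}, the second becomes at most $CK^{N/2}\tau^4e^{-cm^{1/10}}(\cI+\cJ)$. Since $K$ and $\tau$ grow only polynomially in $m$, we obtain
\begin{equation}\label{step1}
K^2\cI(G)\leq C(\cI+\cJ).
\end{equation}

\smallskip\noindent\emph{Step 2: the rest is covered by disjoint annuli.}
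Let $Y\subset Z$ be the vertex set of a subtree. Let $a$ be the length of its longest edge, with $a=0$ if $Y$ is a point, and let $b=\dist(Y,Z\setminus Y)$, with $b=\infty$ if $Y=Z$. We call $Y$ a \emph{cluster} if $La<b/L$. In that case we fix $z_Y\in Y$, write $r=|x-z_Y|$, and set
$$
A_Y=\{La<r<2b/L\},\qquad A_Y'=\{La/4<r<8b/L\}.
$$

Every $x\notin G\cup Z$ lies in some $A_Y$. Indeed, start from a point of $Z$ nearest to $x$, and let $Y$ be the set of vertices which can be reached along edges shorter than $d(x)/L$. All points of $Y$ are within $2d(x)$ of $x$. As $x\notin G$, no edge with an endpoint in $Y$ has length in $[d(x)/L,Ld(x)]$. Hence $La<d(x)<b/L$, and $x\in A_Y$.

Now let $Y$ be a cluster and $x\in A_Y'$. Since $\operatorname{diam}Y\leq ma$, we have
\begin{equation}\label{ratios}
\Big|\frac{|x-z|}r-1\Big|\leq\frac{4m}L\quad(z\in Y),\qquad\Big|\frac{|x-z|}{|z_Y-z|}-1\Big|\leq\frac rb\leq\frac8L\quad(z\in Z\setminus Y).
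\end{equation}
It follows that $\frac9{10}r\leq d(x)\leq r$ and $Y=Z\cap B(x,2d(x))$. In particular the annuli $A_Y'$ are pairwise disjoint. If $a>0$, one of our pairs has $z_j\in Y$ and $\delta_j=La$. If $b<\infty$, one has $z_j\in Y$ and $\delta_j=b/L$. Therefore $A_Y'\setminus A_Y\subset G$. Finally, \eqref{ratios} and $m\tau\leq L$ show that
$$
\varphi-\psi_Y,\qquad\text{where}\quad\psi_Y=\frac K2\sum_{j:\,z_j\in Y}\log(\delta_j^2+r^2),
$$
has oscillation at most $C$ on $A_Y'$.

Take $\chi$ equal to $1$ for $La/2\leq r\leq3b/L$ and supported in $La/3\leq r\leq4b/L$, with $|D^k\chi|\leq Cr^{-k}$ for $k\leq2$. Apply Lemma \ref{radial} to $\chi v$ with the weight $\psi_Y$. Estimate the term containing $\nabla\chi\cdot\nabla v$ by \eqref{cacc}, with $\zeta$ supported in $A_Y'\setminus A_Y$. This yields
$$
\cI(A_Y)\leq C\,\frac{M^2}{K^2}\Big(\cJ(A_Y')+\tau^2\,\cI(A_Y'\cap G)\Big).
$$

\smallskip\noindent\emph{Step 3: conclusion.}
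We sum over the clusters and use \eqref{step1} and \eqref{param}:
$$
\cI\leq C\,\frac{M^2}{K^2}\,\cJ+CM^4\,\cI(G)\leq C\,\frac{M^4}{K^2}(\cI+\cJ)\leq Cm^{-3/5}(\cI+\cJ).
$$
For large $m$ this gives $\cI\leq m^{-1/2}\cJ$, which is \eqref{carl}.
\end{proof}

\section{Unique continuation and proof of Theorem \ref{ucp}}

In the next two lemmas $u\not\equiv0$ solves \eqref{eq} on $\R^N$, and
$$
\eps:=|p-2|\leq\frac1{4N},\qquad W=|u|^{p^*/N}.
$$
Thus $-\Delta_pu=W^p|u|^{p-2}u$ and $2\leq p^*\leq C$. The function $u$ is bounded, by \cite{Ve}. We use the standard local estimate
\begin{equation}\label{moser}
|\Delta_pw|\leq|w|^{p-1}\ \text{ in }B_2\quad\Longrightarrow\quad\|w\|_{L^\infty(B_1)}+\|\nabla w\|_{L^p(B_1)}\leq C\|w\|_{L^2(B_2)},
\end{equation}
see \cite{Se}. It follows from Caccioppoli's inequality and Moser's iteration, whose constants are uniform for $p$ in a compact subset of $(1,N)$.

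\begin{lemma}\label{points}
There is a set $Z_0\subset\{u\neq0\}$ of at most $CE(u)$ points such that $W(x)\dist(x,Z_0)\leq3$ for all $x\in\R^N$.
\end{lemma}

\begin{proof}
If $W(x)>0$, let $R=1/W(x)$ and $B^x=B(x,R)$. We use a familiar point selection, compare \cite{PQS}. Let $y$ maximise $(R-|y-x|)W(y)$ over $\overline{B^x}$, and let $r=1/(4W(y))$. The maximum is at least $1$, so $B(y,4r)\subset B^x$ and $W\leq2W(y)$ on $B(y,2r)$. Applying \eqref{moser} to $u(y+r\,\cdot)$, and then H\"older's inequality, we obtain
\begin{equation}\label{quantum}
\int_{B^x}|u|^{p^*}\geq c\,r^N|u(y)|^{p^*}=4^{-N}c.
\end{equation}

We choose the points of $Z_0$ one after another. At each stage, among the points $x$ whose ball $B^x$ misses the balls already chosen, we pick one at which $W$ is at least half of its supremum over these points. By \eqref{quantum} the process ends after at most $CE(u)$ stages. Given $x$ with $W(x)>0$, let $B^z$ be the first chosen ball which meets $B^x$. Then $W(z)\geq W(x)/2$, so $|x-z|\leq3/W(x)$.
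\end{proof}

\begin{lemma}\label{harm}
Suppose that $rW\leq\theta\leq1$ on $B(y,2r)$. Then there is a harmonic function $h$ on $B(y,r)$ such that
$$
\|u-h\|_{L^2(B(y,r))}\leq C(\eps+\theta^p)\|u\|_{L^2(B(y,2r))}.
$$
\end{lemma}

\begin{proof}
We may assume that $u\not\equiv0$ on $B(y,2r)$. Let $w$ be a multiple of $u(y+r\,\cdot)$ with $\|w\|_{L^2(B_2)}=1$. Then \eqref{moser} applies, and in $B_1$
$$
\Delta w=\dv F+\Delta_pw,\qquad F=\nabla w-|\nabla w|^{p-2}\nabla w,\qquad|\Delta_pw|\leq C\theta^p.
$$
For $t>0$ we have
$$
|t-t^{p-1}|\leq\eps|\log t|\max\{t,t^{p-1}\}\leq C\eps\big(1+t^{1+\frac1{2N}}\big).
$$
Let $s=2N/(N+1)$. Since $s(1+\frac1{2N})\leq p$, we get $\|F\|_{L^s(B_1)}\leq C\eps$. Let $w_1$ be the convolution of $\dv(F\mathbf 1_{B_1})+\mathbf 1_{B_1}\Delta_pw$ with the fundamental solution of $\Delta$. As $s>2N/(N+2)$, Young's inequality gives $\|w_1\|_{L^2(B_1)}\leq C(\eps+\theta^p)$. The function $w-w_1$ is harmonic in $B_1$, and we conclude by scaling back.
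\end{proof}

\begin{proof}[Proof of Theorem \ref{ucp}]
Suppose, after a translation, that $u(x)=O(|x|^k)$ as $x\to0$. Then $u(0)=0$, so $u$ changes sign by the strong maximum principle \cite{Va}. By Theorem \ref{nodal}, $E(u)$ is bounded below by a dimensional constant. Hence $\eps\leq1/(4N)$ if the constant $c$ in the statement is small.

Let $x^*=x/|x|^2$ and $\tilde u(x)=|x|^{2-N}u(x^*)$. Take $Z_0$ from Lemma \ref{points}, and note that $0\notin Z_0$. Let $m_1\geq m_0$ be a large dimensional constant, to be fixed at the end. Choose a set $Z$ of $m=\max\{m_1,\sharp Z_0+1\}$ points which contains $0$ and all $z^*$ with $z\in Z_0$. Then $m\leq C_4E(u)$, where $C_4$ depends only on $N$ and $m_1$. Let $d,K,\tau,\varphi$ be given by Proposition \ref{carleman}. If the constants in the statement satisfy $c\leq C_4^{-7}$ and $C\geq C_4^{7/2}$, then
\begin{equation}\label{small}
\eps\leq\tau^{-2},\qquad k\geq\tau.
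\end{equation}
The remaining constants in this proof do not depend on $m_1$.

The quantity $X=\|e^\varphi d^{-2}\tilde u\|$ is finite. Indeed, near $z\in Z$ the function under the norm is $O(|x-z|^{K-N})$, and at infinity it is $O(|x|^{\tau-k-N})$. We shall show that $X=0$.

For $z\in Z_0$ we have $|x^*-z|=|x-z^*|/(|x||z^*|)$. Since $|z^*|\leq|x|+|x-z^*|$ and $d(x)\leq|x|$, Lemma \ref{points} gives
\begin{equation}\label{Wstar}
W(x^*)\leq6|x|^2/d(x).
\end{equation}
Let $x\notin Z$, $r=d(x)/\tau$ and $r'=10r/|x|^2$. As $\tau$ is large, the inversion maps $B(x,5r)$ into $B(x^*,r')$, and it maps $B(x^*,2r')$ into $B(x,40r)$. By \eqref{Wstar}, Lemma \ref{harm} applies on $B(x^*,2r')$ with $\theta=C/\tau$. By \eqref{small}, $\eps+\theta^p\leq C\tau^{\eps-2}\leq C\tau^{-2}$. The Kelvin transform preserves harmonicity, so there is a harmonic function $h_x$ on $B(x,5r)$ with
\begin{equation}\label{approx}
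\|\tilde u-h_x\|_{L^2(B(x,5r))}\leq C\tau^{-2}\|\tilde u\|_{L^2(B(x,40r))}.
\end{equation}

Take a Whitney covering of $\R^N\setminus Z$ by balls $B_i=B(x_i,r_i)$, with $r_i=d(x_i)/\tau$, such that the balls $50B_i$ have overlap at most $C$. Take also a partition of unity $\chi_i\in C_c^\infty(B_i)$ with $|D^l\chi_i|\leq Cr_i^{-l}$ for $l\leq2$. Set
$$
v=\sum_i\chi_ih_{x_i}\in C^\infty(\R^N\setminus Z).
$$
If $B_j$ meets $B_i$, then $2B_i\subset5B_j$ and $40B_j\subset50B_i$. By \eqref{approx}, the harmonic function $h_{x_j}-h_{x_i}$ then has norm at most $C\tau^{-2}\|\tilde u\|_{L^2(50B_i)}$ in $L^2(2B_i)$. On $B_i$ we can write $\Delta v=\sum_j\Delta\big(\chi_j(h_{x_j}-h_{x_i})\big)$. Interior estimates for harmonic functions and \eqref{approx} now give
$$
\|\Delta v\|_{L^2(B_i)}\leq Cd(x_i)^{-2}\|\tilde u\|_{L^2(50B_i)},\qquad\|v-\tilde u\|_{L^2(B_i)}\leq C\tau^{-2}\|\tilde u\|_{L^2(50B_i)}.
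$$
Both $\varphi$ and $\log d$ have oscillation at most $C$ on $50B_i$. Squaring, inserting the weights and summing over $i$, we find
$$
\|e^\varphi\Delta v\|\leq CX,\qquad\|e^\varphi d^{-2}(v-\tilde u)\|\leq C\tau^{-2}X.
$$
So \eqref{carl} applies to $v$, and it yields $X\leq C(\tau^{-2}+m^{-1/4})X$. If $m_1$ is large enough, then $X=0$. This contradicts $u\not\equiv0$.
\end{proof}

\section{Morse index and classification}

\subsection{A bound on the energy and proof of Theorem \ref{morse}}
For an annulus $A=\{r\leq|x-y|<R\}$, where $r=0$ is allowed, write $2A=\{r/2\leq|x-y|<2R\}$. We use the following case of \cite[Theorem 1.1]{GNY}: for every finite nonatomic Borel measure $\mu$ on $\R^N$ and every integer $n\geq1$, there are annuli $A_1,\dots,A_n$ such that $\mu(A_j)\geq c\,\mu(\R^N)/n$ and the sets $2A_j$ are pairwise disjoint.

\begin{proof}[Proof of Theorem \ref{morse}]
We may assume that $u\not\equiv0$ and $i(u)<\infty$. Extend $u$ by zero and write $E=E(u)$. By H\"older's inequality, $Q$ is continuous on $\DR^{1,p}_0(\mathcal O)$, so the index may be computed on that space.

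Let $\psi$ be a bounded Lipschitz function with $\nabla\psi\in L^N$. Then $\psi u$ and $\psi^2u$ belong to $\DR^{1,p}_0(\mathcal O)$. Expanding $Q(\psi u)$ and testing the equation with $\psi^2u$, we obtain
\begin{equation}\label{Qpsi}
Q(\psi u)\leq(p-1)\int u^2|\nabla u|^{p-2}|\nabla\psi|^2-\frac{p^2}{N-p}\int|u|^{p^*}\psi^2,
\end{equation}
because $p^*-p=p^2/(N-p)$. The choice $\psi=1$ shows that $i(u)\geq1$.

Let $k=i(u)+1$, and take $2k$ annuli as above for $d\mu=|u|^{p^*}dx$. At least $k$ of them satisfy
$$
\int_{2A_j}\big(|u|^{p^*}+|\nabla u|^p\big)\leq2E/k.
$$
For each of these, choose $\psi_j$ equal to $1$ on $A_j$ and to $0$ outside $2A_j$, with $\|\nabla\psi_j\|_{L^N}\leq C$. Since $\frac2{p^*}+\frac{p-2}p+\frac2N=1$, H\"older's inequality and \eqref{Qpsi} give
$$
Q(\psi_ju)\leq C\Big(\frac Ek\Big)^{1-\frac2N}-\frac c{N-p}\,\frac Ek.
$$
These $k$ functions live on disjoint sets and $k>i(u)$, so the right-hand side cannot be negative. Hence $E\leq C(N-p)^{N/2}k$, and $k\leq2i(u)$.
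\end{proof}

\subsection{Proof of Theorem \ref{liouville} and Theorem \ref{star}}
\begin{proof}[Proof of Theorem \ref{liouville}]
1) Let $u\not\equiv0$. By \cite[Lemma 2.1]{FMW}, every solution on $\R^N_+$ satisfies $\partial_Nu=0$ on $\partial\R^N_+$. Therefore the extension of $u$ by zero is of class $C^1$ and solves \eqref{eq} on $\R^N$. It vanishes on an open set, so Theorem \ref{ucp} forces $|p-2|E(u)^7>c$. This excludes $i)$. If $p>2$, Theorem \ref{morse} on $\R^N_+$ then gives
$$
i(u)\geq C^{-1}(N-p)^{-N/2}E(u)>C^{-1}c^{1/7}(p-2)^{-1/7}(N-p)^{-N/2},
$$
which excludes $ii)$ once the constant is decreased.

2) If $u$ changes sign, Theorems \ref{nodal} and \ref{morse} give $2\leq\sharp\mathcal N_u\leq C(N-p)^{N/2}i(u)$. This contradicts the hypothesis when $c$ is small. So, by the strong maximum principle, $u$ is zero or has a strict sign. In the latter case $|u|$ is a Talenti function, by \cite{Sc}.
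\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $\Omega$ be the domain. The Pohozaev identity of \cite[Theorem 1.1]{GV} gives $\int_{\partial\Omega}|\partial_\nu u|^p\,x\cdot\nu=0$. By continuity $x\cdot\nu\geq0$ on $\partial\Omega$, so $\nabla u$ vanishes on a dense subset of $\partial\Omega$, and hence on all of it. The extension of $u$ by zero therefore solves \eqref{eq} on $\R^N$, and the proof of part 1) above applies without change.
\end{proof}

\end{document}
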